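\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill $\Box$\par\medskip}

\newcommand{\MC}{\textsc{Maximum Clique}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{On the maximum clique problem for edge intersection graphs of paths on a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golumbic, Lipshteyn and Stern~\cite{GLS} introduced EPG representations, in which the vertices of a graph are paths on a rectangular grid and adjacency means having a common grid edge. A graph is $B_k$-EPG if $k$ bends per path suffice. Bousquet and Heinrich~\cite{BH} showed that a maximum clique can be found in polynomial time from a $B_2$-EPG representation. The problem is NP-hard for $B_4$-EPG graphs, and they left the case of three bends open. In this paper, we settle that case. We prove that subdividing every edge of an arbitrary graph six times and taking the complement gives a $B_3$-EPG graph. It follows that \MC{} is APX-complete for $B_3$-EPG graphs given with a representation. We also give a polynomial-time algorithm for $B_2$-EPG graphs that needs no representation. The complexity of the problem is thus determined for every number of bends, with or without a representation. Finally, we show that the problem is APX-complete for monotonic paths with four bends.
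\end{abstract}

\section{Introduction}

Consider the grid whose points are the pairs $(p,q)$ of integers with $0\leq p,q\leq \ell$. The point $(p,q)$ lies on \textit{column} $p$ and \textit{row} $q$, and rows and columns are the \textit{lines} of the grid. An \textit{EPG representation} of a graph $G$ assigns to each vertex $u$ a simple grid path $P_u$ with at least one edge, so that distinct vertices $u$ and $w$ are adjacent exactly when $P_u$ and $P_w$ have a common grid edge. A \textit{bend} of a path is a point where it turns, and the bends divide the path into \textit{segments}. If no path has more than $k$ bends, we speak of a \textit{$B_k$-EPG representation} and of a \textit{$B_k$-EPG graph}. These classes were introduced in~\cite{GLS}. They begin with the interval graphs ($k=0$), and every graph belongs to one of them.

The \MC{} problem asks for a largest set of pairwise adjacent vertices. It is solvable in polynomial time for $B_1$-EPG graphs, even if no representation is given~\cite{GLS,EGM}. On the other hand, Francis, Gon\c{c}alves and Ochem~\cite{FGO} proved that it is APX-complete for $2$-interval graphs, and these are $B_4$-EPG graphs~\cite{HKU}. Bousquet and Heinrich~\cite{BH} studied the two cases in between. They gave a polynomial-time algorithm for $B_2$-EPG graphs that takes a representation as input, and the complexity for $B_3$-EPG graphs remained open. Our main result is that \MC{} is APX-complete for $B_3$-EPG graphs given with a representation.

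We obtain it by representing complements of even subdivisions. This scheme goes back to Middendorf and Pfeiffer~\cite{MP}, and as in~\cite{FGO} we encode a missing matching by two opposite orders of endpoints. The difficulty is to realize the scheme with three bends, and our starting point is the proof by Alc\'on et al.~\cite{Alcon} that circular-arc graphs are $B_3$-EPG. They show that paths confined to the boundary of a rectangle may need four bends. They save one bend by giving each vertex an interval on a fixed row and an interval on a fixed column, and joining the two through lines on which no other path runs. (The same connection shows that $2$-track graphs are $B_3$-EPG; see~\cite{HKU,BH}.) One row and one column cannot give hardness, because \MC{} is polynomial for $2$-track graphs~\cite{Koenig}. We therefore use all four sides of a square. Paths of the shape used in~\cite{Alcon} record which edges are incident with which vertices. Four further types of paths cross the square along private lines and join the two halves of each edge with the right parity.

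It is also natural to ask whether the algorithm for two bends really needs a representation, since recognizing $B_2$-EPG graphs is NP-complete~\cite{PR}. We show that it does not. Our algorithm is independent of~\cite{BH} and is \textit{robust} in the sense of Raghavan and Spinrad~\cite{RS}: on any graph, it either returns a maximum clique or correctly reports that the graph is not $B_2$-EPG. Altogether, \MC{} for $B_k$-EPG graphs is polynomial from the graph alone if $k\leq 2$, and APX-hard even with a representation if $k\geq 3$. We close with a hardness result for monotonic paths.

\section{Preliminaries}

Graphs are finite and simple. We write $\overline{G}$ for the complement of $G$, $G[W]$ for the subgraph induced by $W$, and $N(u)$ for the set of neighbors of $u$. The largest sizes of a clique and of a stable set are denoted by $\omega(G)$ and $\alpha(G)$. Two paths, or two intervals of a grid line, \textit{overlap} if they have a common grid edge. We specify a path by listing its first endpoint, its bends and its last endpoint, in this order.

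A \textit{$t$-interval graph} is an intersection graph of unions of $t$ intervals of the real line. It is a \textit{$t$-track graph} if it can be represented on $t$ separate lines with one interval per vertex on each. Placing the grid lines one after another turns a $B_k$-EPG representation into a $(k+1)$-interval representation~\cite{HKU}, and from a $t$-interval representation a clique of size at least $\omega(G)/t$ can be found in polynomial time~\cite{FGO}.

A graph is a \textit{cocomparability graph} if its complement has a transitive orientation. This class is closed under induced subgraphs, and we include in it the graph without vertices. In polynomial time one can test whether a graph belongs to the class and, if it does, find a maximum clique~\cite[Chapter~5]{Golumbic}.

Let $G_s$ be the graph obtained from $G$ by subdividing every edge $s$ times. We recall an observation of Poljak~\cite{Poljak} in the form that we need.

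\begin{lem}\label{l:poljak}
If $G$ has $m$ edges and $t\geq 1$, then $\alpha(G_{2t})=\alpha(G)+tm$. From a stable set $J$ of $G_{2t}$ one can compute in polynomial time a stable set of $G$ of size at least $|J|-tm$.
\end{lem}

\begin{proof}
A stable set of $G$ misses an end of every edge, so it can be extended by $t$ of the $2t$ new vertices of every edge. Conversely, $J$ contains at most $t$ new vertices of each edge, and at most $t-1$ if it contains both ends of that edge. Remove from $J\cap V(G)$ one end of each edge of the latter kind. What remains is stable in $G$ and has at least $|J|-tm$ vertices.
\end{proof}

We will also use the skew version of Bollob\'as's inequality for pairs of sets.

\begin{thm}[Frankl~\cite{Frankl}, Kalai~\cite{Kalai}]\label{t:skew}
Let $X_1,\dots,X_r$ be sets of size at most $a$, and let $Y_1,\dots,Y_r$ be sets of size at most $b$. If $X_i\cap Y_i=\emptyset$ for all $i$, and $X_i\cap Y_j\neq\emptyset$ whenever $i<j$, then $r\leq\binom{a+b}{a}$.
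\end{thm}

\section{Complements of subdivisions as $B_3$-EPG graphs}\label{s:three}

This section establishes the hardness of \MC{} for three bends. It rests on the following construction.

\begin{thm}\label{t:subd}
For every graph $G$, the graph $\overline{G_6}$ is a $B_3$-EPG graph. A representation in which paths overlap only on the boundary of one square can be computed in polynomial time.
\end{thm}

\begin{proof}
Let $v_1,\dots,v_n$ be the vertices of $G$, and let $v_{l(j)}v_{r(j)}$, for $j=1,\dots,m$, be its edges. In $G_6$, the $j$-th edge becomes the path
\[
v_{l(j)},\ a_j,\ b_j,\ c_j,\ c'_j,\ b'_j,\ a'_j,\ v_{r(j)}.
\]
So there are seven \textit{types} of vertices, which we arrange in the cyclic order $v,a,b,c,c',b',a'$. Every edge of $G_6$ joins two consecutive types.

Put $D=n+2m+2$. For $1\leq i\leq n$ and $1\leq j\leq m$ we have
\begin{equation}\label{e:zones}
\begin{gathered}
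D<D+2j<2D<3D-2j,\\
3D+2j+1<4D<5D-i<5D+i<6D.
\end{gathered}
\end{equation}
We work in the square with corners $(0,0)$ and $(6D,6D)$ and assign the following paths (see Figure~\ref{f:types}).
{\small
\begin{align*}
v_i:\ &(5D+i,0),\ (6D,0),\ (6D,6D),\ (0,6D),\ (0,5D-i);\\
a_j:\ &(5D+l(j),0),\ (3D-2j+1,0),\ (3D-2j+1,3D+2j+1),\\
      &(0,3D+2j+1),\ (0,5D-l(j));\\
b_j:\ &(0,3D+2j),\ (0,0),\ (3D-2j,0),\ (3D-2j,6D),\ (D+2j,6D);\\
c_j:\ &(D+2j,6D),\ (0,6D),\ (0,3D+2j),\ (6D,3D+2j),\ (6D,D+2j);\\
c'_j:\ &(6D,D+2j),\ (6D,0),\ (3D+2j,0),\ (3D+2j,6D),\ (D+2j,6D);\\
b'_j:\ &(3D+2j,0),\ (0,0),\ (0,3D-2j),\ (6D,3D-2j),\ (6D,D+2j);\\
a'_j:\ &(5D+r(j),0),\ (3D+2j+1,0),\ (3D+2j+1,3D-2j+1),\\
      &(0,3D-2j+1),\ (0,5D-r(j)).
\end{align*}}%
By~\eqref{e:zones}, each of them is a simple path with three bends. The paths of types $a$ and $a'$ have the shape used in~\cite[Theorem~1]{Alcon}.

\begin{figure}[t]
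\centering
\begin{tikzpicture}[scale=0.26]
\foreach \s in {0,8,16,24,32,40,48} {\draw[gray!55] (\s,0) rectangle ++(6,6);}
\begin{scope}[line width=1.4pt]
\draw (5.3,0)--(6,0)--(6,6)--(0,6)--(0,4.7);
\draw[shift={(8,0)}] (5.3,0)--(2.6,0)--(2.6,3.4)--(0,3.4)--(0,4.7);
\draw[shift={(16,0)}] (0,3.4)--(0,0)--(2.6,0)--(2.6,6)--(1.4,6);
\draw[shift={(24,0)}] (1.4,6)--(0,6)--(0,3.4)--(6,3.4)--(6,1.4);
\draw[shift={(32,0)}] (6,1.4)--(6,0)--(3.4,0)--(3.4,6)--(1.4,6);
\draw[shift={(40,0)}] (3.4,0)--(0,0)--(0,2.6)--(6,2.6)--(6,1.4);
\draw[shift={(48,0)}] (5.6,0)--(3.4,0)--(3.4,2.6)--(0,2.6)--(0,4.4);
\end{scope}
\node at (3,-1.6) {$v_i$};
\node at (11,-1.6) {$a_j$};
\node at (19,-1.6) {$b_j$};
\node at (27,-1.6) {$c_j$};
\node at (35,-1.6) {$c'_j$};
\node at (43,-1.6) {$b'_j$};
\node at (51,-1.6) {$a'_j$};
\end{tikzpicture}
\caption{The seven types of paths, each drawn in its own copy of the square.}\label{f:types}
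\end{figure}

Consider the segments that run through the interior of the square. The vertical ones belong to $a_j$, $b_j$, $c'_j$, $a'_j$ and lie on the columns
\[
3D-2j+1,\quad 3D-2j,\quad 3D+2j,\quad 3D+2j+1,
\]
respectively. As $j$ ranges over $1,\dots,m$, these $4m$ numbers are distinct. The horizontal ones belong to $a'_j$, $b'_j$, $c_j$, $a_j$ and lie on the rows with the same $4m$ numbers. Hence paths overlap only on the boundary, and all adjacencies can be read from Table~\ref{tab:sides}.

\begin{table}[t]
\centering
\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
 & bottom & left & top & right\\ \hline
$v_i$ & $[5D+i,6D]$ & $[5D-i,6D]$ & $[0,6D]$ & $[0,6D]$\\
$a_j$ & $[3D-2j+1,5D+l(j)]$ & $[3D+2j+1,5D-l(j)]$ & -- & --\\
$b_j$ & $[0,3D-2j]$ & $[0,3D+2j]$ & $[D+2j,3D-2j]$ & --\\
$c_j$ & -- & $[3D+2j,6D]$ & $[0,D+2j]$ & $[D+2j,3D+2j]$\\
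$c'_j$ & $[3D+2j,6D]$ & -- & $[D+2j,3D+2j]$ & $[0,D+2j]$\\
$b'_j$ & $[0,3D+2j]$ & $[0,3D-2j]$ & -- & $[D+2j,3D-2j]$\\
$a'_j$ & $[3D+2j+1,5D+r(j)]$ & $[3D-2j+1,5D-r(j)]$ & -- & --
\end{tabular}
\caption{The segments of the paths on the four sides. Points are given by their column on the bottom and top sides, and by their row on the left and right sides.}\label{tab:sides}
\end{table}

\begin{claim}\label{c:far}
Two paths overlap if their types are equal or nonconsecutive.
\end{claim}

By~\eqref{e:zones} and Table~\ref{tab:sides}, each grid edge below lies in every path of the types listed next to it.
\begin{center}
\begin{tabular}{ll|ll}
top $[2D,2D+1]$ & $v,b,c'$ & right $[2D,2D+1]$ & $v,b',c$\\
bottom $[4D,4D+1]$ & $a,a',c'$ & left $[4D,4D+1]$ & $a,a',c$\\
bottom $[3D,3D+1]$ & $a,b'$ & left $[3D,3D+1]$ & $a',b$\\
bottom $[0,1]$ & $b,b'$ & &
\end{tabular}
\end{center}
Every type occurs in some list. So does each of the fourteen nonconsecutive pairs, namely $vb$, $vc$, $vc'$, $vb'$, $ac$, $ac'$, $ab'$, $aa'$, $bc'$, $bb'$, $ba'$, $cb'$, $ca'$ and $c'a'$. $\diamondsuit$

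\begin{claim}\label{c:near}
Two paths of consecutive types overlap if and only if their vertices are nonadjacent in $G_6$.
\end{claim}

Two such paths have segments on exactly two common sides. Comparing their endpoints in Table~\ref{tab:sides} gives the following necessary and sufficient condition for an overlap on each of these sides.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|ll|ll}
$v_i,\ a_j$ & bottom: & $i<l(j)$ & left: & $i>l(j)$\\
$a_j,\ b_h$ & bottom: & $h<j$ & left: & $h>j$\\
$b_j,\ c_h$ & left: & $h<j$ & top: & $h>j$\\
$c_j,\ c'_h$ & top: & $h<j$ & right: & $h>j$\\
$c'_j,\ b'_h$ & right: & $h<j$ & bottom: & $h>j$\\
$b'_j,\ a'_h$ & bottom: & $h<j$ & left: & $h>j$\\
$v_i,\ a'_j$ & bottom: & $i<r(j)$ & left: & $i>r(j)$
\end{tabular}
\end{center}
For instance, $a_j$ and $b_h$ overlap on the bottom side exactly when $3D-2j+1<3D-2h$, that is, when $h<j$. In the first line the two paths fail to overlap exactly when $i=l(j)$, in the last line exactly when $i=r(j)$, and in the other lines exactly when $h=j$. These pairs are the edges of $G_6$. $\diamondsuit$

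\medskip

By Claims~\ref{c:far} and~\ref{c:near}, the paths represent $\overline{G_6}$.
\end{proof}

Together with Lemma~\ref{l:poljak}, this answers the question left open in~\cite{BH}. The deduction is the usual one for complements of even subdivisions (compare~\cite{FGO}).

\begin{thm}\label{t:hard}
For every fixed $k\geq 3$, \MC{} is APX-complete, and in particular NP-hard, for graphs given with a $B_k$-EPG representation. Under the Exponential Time Hypothesis, it cannot be solved in time $2^{o(N)}$ for such graphs with $N$ vertices.
\end{thm}

\begin{proof}
Membership in APX follows from the $(k+1)$-approximation recalled in the preliminaries. For hardness, we use that finding a maximum stable set is APX-hard for cubic graphs~\cite{AK}. Let $G$ be cubic with $n$ vertices and $m=3n/2$ edges, and let $H=\overline{G_6}$, represented as in Theorem~\ref{t:subd}. Since $\alpha(G)\geq n/4$, Lemma~\ref{l:poljak} gives
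\[
\omega(H)=\alpha(G)+3m\leq 19\,\alpha(G).
\]
By the same lemma, a clique of $H$ of size $\omega(H)-\delta$ yields in polynomial time a stable set of $G$ of size at least $\alpha(G)-\delta$. This is an L-reduction.

Under the Exponential Time Hypothesis, the stability number of graphs with $n$ vertices and $m$ edges cannot be computed in time $2^{o(n+m)}$ (see~\cite{IPZ} and~\cite[Chapter~14]{Cygan}). For any such graph $G$, the graph $\overline{G_6}$ has $n+6m$ vertices and clique number $\alpha(G)+3m$. The last assertion follows.
\end{proof}

The hard instances have all their overlaps on four grid lines. If the overlaps of a $B_3$-EPG representation lie on two lines, then the graph is a $2$-track graph and the problem is polynomial~\cite{Koenig}. We do not know its complexity for three lines.

\section{$B_2$-EPG graphs without a representation}\label{s:two}

We now turn to two bends. Raghavan and Spinrad~\cite{RS} find a maximum clique of a unit disk graph, without a representation, by repeatedly removing an edge whose common neighborhood is cobipartite. We use a nested form of this idea. Let $\DD_0$ be the class of cocomparability graphs. For $d\geq 1$, let $\DD_d$ be the class of graphs $G$ in which every nonempty set $W\subseteq V(G)$ contains a vertex $u$ with $G[N(u)\cap W]\in\DD_{d-1}$. All these classes are closed under induced subgraphs, and $\DD_0\subseteq\DD_d$ by induction on $d$.

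\begin{lem}\label{l:alg}
For every fixed $d$ there is a polynomial-time algorithm that, on any graph $G$, either returns a maximum clique or fails, and that never fails if $G\in\DD_d$.
\end{lem}

\begin{proof}
For $d=0$ this was recalled in the preliminaries. For $d\geq 1$, start with $W=V(G)$. While $W$ is nonempty, run the algorithm for $d-1$ on $G[N(u)\cap W]$ for each $u\in W$. If all these calls fail, then fail. Otherwise, choose a vertex $u$ whose call returned a clique $K$, record $K\cup\{u\}$, and delete $u$ from $W$. When $W$ is empty, return a largest recorded clique (the empty set if $G$ has no vertices).

If $G\in\DD_d$, then by induction some call succeeds in every round. Suppose that the algorithm does not fail, let $Q$ be a maximum clique, and let $u$ be the first vertex of $Q$ to be deleted. At that moment $Q\setminus\{u\}\subseteq N(u)\cap W$, so the clique recorded for $u$ has at least $|Q|$ vertices. Finally, on a graph with $n$ vertices there are at most $n^2$ calls to the algorithm for $d-1$, hence at most $n^{2d}$ calls to the algorithm for $0$.
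\end{proof}

It remains to show that all $B_2$-EPG graphs lie in one class $\DD_d$. For the next two lemmas, fix a graph $G$ with a $B_2$-EPG representation; the representation is used only in the analysis. Let $\Lambda(u)$ be the set of lines that contain a segment of $P_u$. The path $P_u$ has at most three segments, and they lie on different lines. Thus $|\Lambda(u)|\leq 3$, and we may write $P_u^\lambda$ for the segment on the line $\lambda\in\Lambda(u)$. Moreover, any horizontal segment and any vertical segment of $P_u$ are consecutive, so they meet at a bend.

For a \textit{sign} $\sigma\in\{1,-1\}$, let $\varphi_\sigma(p,q)=p+\sigma q$. This function is strictly monotone along every grid line, and its values at grid points belong to $I=\{-\ell,\dots,2\ell\}$. We call an ordered pair $(u,w)$ of distinct vertices \textit{$\sigma$-separated at level} $t\in I$ if, for every $\lambda\in\Lambda(u)\cap\Lambda(w)$,
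\[
\varphi_\sigma\leq t\ \text{ on } P_u^\lambda
\qquad\text{and}\qquad
\varphi_\sigma\geq t\ \text{ on } P_w^\lambda .
\]
The pair is \textit{separated} if this holds for some sign and some level. The first lemma shows that only paths with two common parallel lines can be nonadjacent without being separated. Such paths also play a central role in~\cite{BH}.

\begin{lem}\label{l:cocomp}
If $W\subseteq V(G)$ contains no separated pair, then $G[W]\in\DD_0$.
\end{lem}

\begin{proof}
Let $u,w\in W$ be distinct and nonadjacent. We first show that $\Lambda(u)\cap\Lambda(w)$ contains two parallel lines. If this set is empty, then $(u,w)$ is separated at every level. If it consists of one line, then the two segments on that line do not overlap, so $(u,w)$ or $(w,u)$ is separated. Suppose that it consists of one row and one column, which cross at the point $o$. Both paths bend at $o$. Since they do not overlap, their segments on the row leave $o$ in opposite directions, and so do their segments on the column. By symmetry, assume that $P_u$ leaves $o$ to the left. Put $\sigma=1$ if it also leaves $o$ downwards, and $\sigma=-1$ otherwise. Then $(u,w)$ is $\sigma$-separated at level $\varphi_\sigma(o)$. All three cases are therefore impossible.

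Hence the end segments of $P_u$ and $P_w$ lie on the same two parallel lines, and both middle segments join these lines. The middle segments are different, as the paths do not overlap. Orient the pair as $u\to w$ if the middle segment of $P_u$ is to the left of that of $P_w$ (when they are vertical) or below it (when they are horizontal).

Suppose that $u\to w$ and that the common lines are rows. On each of the two rows, the segments of $P_u$ and $P_w$ do not overlap, and each contains an end of the corresponding middle segment. So the segment of $P_u$ lies to the left of that of $P_w$ on both rows. If also $w\to z$, then $P_z$ uses the same two rows. Its segments on these rows, and its middle segment, lie further to the right. Thus $u$ and $z$ are nonadjacent and $u\to z$. The case of columns is symmetric, so we have a transitive orientation of the complement of $G[W]$.
\end{proof}

The second lemma bounds the length of certain sequences of separated pairs.

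\begin{lem}\label{l:seq}
Fix a sign $\sigma$. For $i=1,\dots,r$, let $(u_i,w_i)$ be $\sigma$-separated at level $t_i$, where $t_1\leq\dots\leq t_r$. If $u_i$ is adjacent to $w_j$ whenever $i<j$, then $r\leq 84$.
\end{lem}

\begin{proof}
Define sets of pairs, each pair consisting of a line and a label $0$ or $1$, by
\begin{align*}
X_i&=\{(\lambda,0):\lambda\in\Lambda(u_i)\setminus\Lambda(w_i)\}\ \cup\ \{(\lambda,1):\lambda\in\Lambda(u_i)\cap\Lambda(w_i)\},\\
Y_i&=\{(\lambda,0):\lambda\in\Lambda(w_i)\}\ \cup\ \{(\lambda,1):\lambda\in\Lambda(w_i)\setminus\Lambda(u_i)\}.
\end{align*}
Then $|X_i|\leq 3$, $|Y_i|\leq 6$ and $X_i\cap Y_i=\emptyset$.

Let $i<j$, and let $\lambda$ be a line on which $P_{u_i}$ and $P_{w_j}$ overlap. If $\lambda\notin\Lambda(w_i)$, then $(\lambda,0)\in X_i\cap Y_j$. If $\lambda\in\Lambda(w_i)$ and $\lambda\notin\Lambda(u_j)$, then $(\lambda,1)\in X_i\cap Y_j$. In the remaining case, all four paths have a segment on $\lambda$. Then $\varphi_\sigma\leq t_i$ on $P_{u_i}^\lambda$ and $\varphi_\sigma\geq t_j\geq t_i$ on $P_{w_j}^\lambda$. These two segments have at most one common point, contrary to the choice of $\lambda$.

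Thus $X_i\cap Y_j\neq\emptyset$ for $i<j$, and Theorem~\ref{t:skew} gives $r\leq\binom{9}{3}=84$.
\end{proof}

We can now combine the two lemmas.

\begin{thm}\label{t:depth}
Every $B_2$-EPG graph belongs to $\DD_{168}$.
\end{thm}

\begin{proof}
Suppose that $G$ has a $B_2$-EPG representation and $G\notin\DD_{168}$. We construct sets
\[
V(G)=U_0\supseteq W_0\supseteq U_1\supseteq W_1\supseteq\dots\supseteq U_{168}=W_{168}
\]
with $G[U_i]\notin\DD_{168-i}$, together with a separated pair $(u_i,w_i)$ in each $W_i$.

Assume that $U_i$ is given. If $i<168$, the definition of $\DD_{168-i}$ provides a nonempty set $W_i\subseteq U_i$ such that $G[N(u)\cap W_i]\notin\DD_{167-i}$ for every $u\in W_i$. Here $G[W_i]\notin\DD_0$, since otherwise all its induced subgraphs would lie in $\DD_0\subseteq\DD_{167-i}$. If $i=168$, put $W_i=U_i$; again $G[W_i]\notin\DD_0$.

By Lemma~\ref{l:cocomp}, the set $W_i$ contains a separated pair. Choose a pair $(u_i,w_i)$ in $W_i$, a sign $\sigma_i$ and a level $t_i\in I$ such that the pair is $\sigma_i$-separated at level $t_i$, with $t_i$ as small as possible. If $i<168$, put $U_{i+1}=N(u_i)\cap W_i$. Then $G[U_{i+1}]\notin\DD_{167-i}$, as required.

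Since the sets $W_i$ are nested, we have $t_0\leq t_1\leq\dots\leq t_{168}$. For $i<j$ we have $w_j\in U_{i+1}\subseteq N(u_i)$. Among the $169$ pairs, at least $85$ have the same sign. This contradicts Lemma~\ref{l:seq}.
\end{proof}

Lemma~\ref{l:alg} and Theorem~\ref{t:depth} give the announced algorithm.

\begin{thm}\label{t:robust}
There is a polynomial-time algorithm that, given only a graph $G$, either returns a maximum clique of $G$ or correctly reports that $G$ is not a $B_2$-EPG graph.
\end{thm}

The exponent of the running time is large, and we have made no attempt to reduce it. Finding an algorithm of small polynomial running time that needs no representation is an open problem.

\section{Further results}

A grid path is \textit{monotonic} if it can be traversed by moving only to the right and upwards; see~\cite{CG} for the resulting subclasses of $B_k$-EPG graphs. Theorem~\ref{t:robust} covers monotonic paths with two bends. Neither Theorem~\ref{t:subd} nor the reduction from $2$-interval graphs produces monotonic paths, so hardness for these classes needs another construction. With four bends, two subdivisions of each edge suffice.

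\begin{prop}\label{p:mono}
For every graph $G$, the graph $\overline{G_2}$ has an EPG representation by monotonic paths with four bends on a grid with four rows. It can be computed in polynomial time.
\end{prop}

\begin{proof}
Let $v_1,\dots,v_n$ be the vertices of $G$. Number its edges $v_{l(j)}v_{r(j)}$, for $j=1,\dots,m$, so that $l(j)<r(j)$ and $r(1)\leq\dots\leq r(m)$. In $G_2$, the $j$-th edge becomes the path $v_{l(j)},a_j,b_j,v_{r(j)}$. Put $D=n+m+1$, $M=(n+2)D$ and $s_j=r(j)D+j$. Then $s_1<\dots<s_m$ and $r(j)D<s_j<(r(j)+1)D$. Assign the following paths.
{\small
\begin{align*}
v_i:\ &(0,0),\ (iD,0),\ (iD,2),\ (M-i,2),\ (M-i,3),\ (M+D-i,3);\\
a_j:\ &(l(j)D,0),\ (s_j,0),\ (s_j,1),\ (M+D-l(j),1),\ (M+D-l(j),3),\ (M+2D-j,3);\\
b_j:\ &(s_j,0),\ (M-r(j),0),\ (M-r(j),2),\ (M+2D-j,2),\ (M+2D-j,3),\ (M+2D,3).
\end{align*}}%
They are monotonic and have four bends each. The paths of type $v$ all contain the edge $[0,1]$ of row $0$, those of type $a$ the edge $[M,M+1]$ of row $1$, and those of type $b$ the edge $[M+2D-1,M+2D]$ of row $3$.

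Paths of different types have segments on a common column only in the case of $v_{r(j)}$ and $b_j$. These two segments lie on column $M-r(j)$ and have just the point on row $2$ in common. So paths of different types overlap only on rows, and comparing endpoints gives the following complete list.
\begin{itemize}
\item The paths of $v_i$ and $a_j$ overlap on row $0$ exactly when $i>l(j)$, and on row $3$ exactly when $i<l(j)$.
\item The paths of $v_i$ and $b_j$ overlap on row $0$ exactly when $i>r(j)$, and on row $2$ exactly when $i<r(j)$. They do not overlap on row $3$.
\item The paths of $a_j$ and $b_h$ overlap on row $0$ exactly when $h<j$, and on row $3$ exactly when $h>j$.
\end{itemize}
Hence the pairs that do not overlap are precisely the edges of $G_2$.
\end{proof}

Repeating the proof of Theorem~\ref{t:hard} with $G_2$ in place of $G_6$, we find that for every fixed $k\geq 4$, \MC{} is APX-complete for graphs given with a representation by monotonic paths with at most $k$ bends. For monotonic paths, the case of three bends is the only one that remains open.

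\begin{thebibliography}{99}

\bibitem{Alcon}
L.~Alc\'on, F.~Bonomo, G.~Dur\'an, M.~Gutierrez, M.~P. Mazzoleni, B.~Ries and M.~Valencia-Pabon. On the bend number of circular-arc graphs as edge intersection graphs of paths on a grid. \textit{Discrete Applied Mathematics} 234 (2018), 12--21. arXiv:1506.08750.

\bibitem{AK}
P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \textit{Theoretical Computer Science} 237 (2000), 123--134.

\bibitem{BH}
N.~Bousquet and M.~Heinrich. Computing maximum cliques in $B_2$-EPG graphs. In \textit{Proceedings of WG 2017}. arXiv:1706.06685.

\bibitem{CG}
E.~\c{C}ela and E.~Gaar. On $k$-bend and monotonic $\ell$-bend edge intersection graphs of paths on a grid. \textit{Discrete Applied Mathematics} 331 (2023), 88--103.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \textit{Parameterized Algorithms}. Springer, 2015.

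\bibitem{EGM}
D.~Epstein, M.~C. Golumbic and G.~Morgenstern. Approximation algorithms for $B_1$-EPG graphs. In \textit{Proceedings of WADS 2013}, LNCS 8037, 328--340.

\bibitem{FGO}
M.~C. Francis, D.~Gon\c{c}alves and P.~Ochem. The maximum clique problem in multiple interval graphs. \textit{Algorithmica} 71 (2015), 812--836. arXiv:1201.0043.

\bibitem{Frankl}
P.~Frankl. An extremal problem for two families of sets. \textit{European Journal of Combinatorics} 3 (1982), 125--127.

\bibitem{Golumbic}
M.~C. Golumbic. \textit{Algorithmic Graph Theory and Perfect Graphs}, second edition. Elsevier, 2004.

\bibitem{GLS}
M.~C. Golumbic, M.~Lipshteyn and M.~Stern. Edge intersection graphs of single bend paths on a grid. \textit{Networks} 54 (2009), 130--138.

\bibitem{HKU}
D.~Heldt, K.~Knauer and T.~Ueckerdt. Edge-intersection graphs of grid paths: the bend-number. \textit{Discrete Applied Mathematics} 167 (2014), 144--162. arXiv:1009.2861.

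\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \textit{Journal of Computer and System Sciences} 63 (2001), 512--530.

\bibitem{Kalai}
G.~Kalai. Intersection patterns of convex sets. \textit{Israel Journal of Mathematics} 48 (1984), 161--174.

\bibitem{Koenig}
F.~G. K\"onig. \textit{Sorting with Objectives}. PhD thesis, Technische Universit\"at Berlin, 2009.

\bibitem{MP}
M.~Middendorf and F.~Pfeiffer. The max clique problem in classes of string-graphs. \textit{Discrete Mathematics} 108 (1992), 365--372.

\bibitem{PR}
M.~Pergel and P.~Rz\k{a}\.{z}ewski. On edge intersection graphs of paths with 2 bends. \textit{Discrete Applied Mathematics} 226 (2017), 106--116. arXiv:1711.05096.

\bibitem{Poljak}
S.~Poljak. A note on stable sets and colorings of graphs. \textit{Commentationes Mathematicae Universitatis Carolinae} 15 (1974), 307--309.

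\bibitem{RS}
V.~Raghavan and J.~Spinrad. Robust algorithms for restricted domains. \textit{Journal of Algorithms} 48 (2003), 160--172.

\end{thebibliography}

\end{document}
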